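\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Large deviations for block bootstraps of dependent observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the conditional large deviations of the block bootstrap of a mixing sequence, and its moderate deviations at every polynomial speed, for an arbitrary law of diverging block lengths. This gives a necessary and sufficient condition for a block bootstrap to recover the rate function of the observations. The usual schemes violate it. Blocks of fixed length lose every large deviation once that length is much larger than $\log n$, and the stationary bootstrap with mean length $n^\beta$ multiplies the rate function by exactly $1+\beta$. Changing a vanishing fraction of the blocks gives a scheme which is correct at all these speeds at once. We also prove that the rate function can be recovered under any prescribed mixing rate, that no method recovers it for all mixing sequences, and that logarithmic blocks are minimax optimal for estimating the free energy on a class of geometrically mixing sequences.
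\end{abstract}

\section{Introduction and main results}

Probability measures $(P^n)_{n\ge1}$ on a metric space satisfy a Large Deviation Principle (LDP) with speed $a_n\to\infty$ and rate function $I$ when $I$ is lower semi-continuous and
$$
\liminf_{n\to\infty}\frac1{a_n}\log P^n(O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1{a_n}\log P^n(F)\le-\inf_FI
$$
for all open $O$ and closed $F$. The speed is $n$ unless another one is specified, and $I$ is good when its level sets are compact. Our general reference is \cite{DZ}.

The observations form a stationary sequence $(X_i)_{i\ge1}$ with marginal $\mu$ on a Polish space $\Sigma$. Its strong mixing coefficient $\alpha(j)$ is the supremum of $|\P(E\cap F)-\P(E)\P(F)|$ over $m\ge1$, $E\in\sigma(X_i,i\le m)$ and $F\in\sigma(X_i,i\ge m+j)$. The space $M_1(\Sigma)$ of probability measures carries the weak topology, and $\nu f=\int f\,d\nu$. We use two assumptions on the observations.
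\begin{itemize}
\item[\bf(H1)] $\mathcal O^n=\frac1n\sum_{i=1}^n\delta_{X_i}$ satisfies an LDP with a convex good rate function $I$.
\item[\bf(H2)] $I$ vanishes only at $\mu$, and $\alpha(j)=o(j^{-p})$ for every $p$.
\end{itemize}
Both hold for iid sequences. They hold with the Donsker--Varadhan rate function for irreducible aperiodic finite Markov chains and for chains whose kernel lies between two positive multiples of $\mu$, see \cite[Chapters 3 and 6]{DZ}. They are preserved by continuous images.

A block bootstrap is specified by laws $q_n$ on $\{1,2,\dots\}$, and $L_n$ denotes a variable with law $q_n$. Let $(\tilde X_i)$ be the $n$-periodic extension of $X_1,\dots,X_n$. Draw independent blocks $(\tilde X_i,\dots,\tilde X_{i+\ell-1})$, where $\ell$ has law $q_n$ and $i$ is independent of $\ell$ and uniform on $\{1,\dots,n\}$. Concatenate them and keep the first $n$ terms $X_1^*,\dots,X_n^*$. We study
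$$
\mathcal L^n=\frac1n\sum_{i=1}^n\delta_{X_i^*}
$$
under the conditional law $\P^*$ given the observations. The scheme is \emph{LD-efficient} when, almost surely, $\mathcal L^n$ satisfies under $\P^*$ the LDP with the rate function $I$ of the observations. It then finds the exponential cost of every rare event from one typical trajectory.

\bigskip

LD-efficiency is a notion of Barbe and Bertail \cite{BB}. Efron's bootstrap has this property for iid observations \cite{BJ,CK}, and Trashorras and Wintenberger \cite{TW} computed the rate function for general exchangeable weights. Exchangeable weights ignore the order of the data, so time series are resampled by blocks, an idea of K\"unsch \cite{Ku} and Liu and Singh \cite{LS}. Our framework contains the circular and stationary bootstraps of Politis and Romano \cite{PR92,PR94}. Their theory at the central limit scale is extensive, and leads to block lengths such as $n^{1/3}$ \cite{HHJ,La}. Relative errors for the sample mean are considered in \cite{Ji}. At the large deviation scale, the only result we know is that of \cite{TW} for blocks of a fixed length $k$. Its rate function depends only on the law of $k$ consecutive observations, and efficiency is obtained for independent data. This leaves open whether dependent observations admit an LD-efficient bootstrap, and how the schemes in use behave.

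Two other lines of work are close to ours. The Erd\H os--R\'enyi law \cite{ER}, extended to dependent data in \cite{Co,DK}, says which atypical stretches a sample contains. Block estimators of the free energy are studied in \cite{Du,DM,RAT}. Their saturation at large parameters is the freezing transition of the random energy model \cite{De,BBM}. Both mechanisms enter our proofs. What has to be added is that a bootstrap can also make its \emph{block lengths} atypical in order to realize a rare event. A competition of this kind occurs in the quenched LDP of Birkner, Greven and den Hollander \cite{BGH}, for a different model.

\bigskip

We now state our results. The first two theorems assume
\begin{itemize}
\item[\bf(H3)] $L_n\to\infty$ in probability.
\end{itemize}
For $x>0$ let $\kappa_n(x)\ge0$ be the solution $\kappa$ of
\begin{equation}\label{kappa}
\sum_{\ell\le x}q_n(\ell)e^{\kappa\ell}=1,
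\end{equation}
with $\kappa_n(x)=\infty$ if $\P(L_n\le x)=0$. This is the cost, per unit of time, of using no block longer than $x$. For $\gamma\in(0,1]$ we write throughout
$$
a=n^\gamma,\qquad\tau=n/a,\qquad h=\tau\log a .
$$
Large deviations correspond to $\gamma=1$, for which $\tau=1$ and $h=\log n$.
\begin{itemize}
\item[\bf(H4$_\gamma$)] There is a non-decreasing left-continuous $g:[0,\infty)\to[0,\infty]$ with $g(0)=0$ such that $\tau\kappa_n(h/u)\to g(u)$ at every continuity point $u>0$.
\end{itemize}
By Helly's theorem, every subsequence has a further one along which (H4$_\gamma$) holds. Theorems \ref{th1} and \ref{th2} are valid along subsequences, with the same proofs, so this assumption excludes no scheme. We denote by $\conv G$ the largest convex lower semi-continuous minorant of $G$.

\begin{theorem}\label{th1}
Assume {\rm(H1--H3)} and {\rm(H4$_1$)}. Almost surely, $\mathcal L^n$ satisfies under $\P^*$ an LDP with good rate function
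$$
K=\conv\,(I+g\circ I).
$$
\end{theorem}

The formula can be read as follows. Stretches of length $\ell$ with empirical measure close to $\nu$ occur in the sample only when $\ell\le\log n/I(\nu)$, and they then have the correct frequency $e^{-\ell I(\nu)}$. A resample made of such stretches must keep its blocks that short, which costs $g(I(\nu))$. The convex hull appears because different parts of the resample may use different $\nu$'s.

\begin{corollary}\label{cns}
A block bootstrap is LD-efficient for all observations satisfying {\rm(H1--H2)} if and only if {\rm(H3)} holds and there are integers $\ell_n=o(\log n)$ such that $q_n(\ell_n)^{1/\ell_n}\to1$.
\end{corollary}

The same formula governs moderate deviations. Suppose that $\alpha(j)\le e^{-cj}$ for some $c>0$, that $f$ is bounded and measurable, and that $\sigma^2=\lim n\operatorname{Var}(\mathcal O^nf)>0$. For $\gamma\in(0,1)$, it is known \cite{MPR} that $\sqrt\tau(\mathcal O^nf-\mu f)$ satisfies an LDP with speed $n^\gamma$ and rate function $J(x)=x^2/(2\sigma^2)$.

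\begin{theorem}\label{th2}
In this setting, assume {\rm(H3)} and {\rm(H4$_\gamma$)}. Almost surely, $\sqrt\tau(\mathcal L^nf-\mathcal O^nf)$ satisfies under $\P^*$ an LDP with speed $n^\gamma$ and good rate function $\conv\,(J+g\circ J)$.
\end{theorem}

Next we ask how much dependence can be allowed, and whether a method other than blocks could do better. A \emph{general scheme} is any sequence of Markov kernels $R_n$ from $\Sigma^n$ to $M_1(\Sigma)$. It is LD-efficient when $R_n(X_1,\dots,X_n;\cdot)$ almost surely satisfies the LDP with rate function $I$.

\begin{theorem}\label{th3}
{\rm(i)} For every positive sequence $\bar\alpha(j)\to0$ there are integers $k_n$ such that the block bootstrap with $L_n=k_n$ is LD-efficient for all observations satisfying {\rm(H1)} and $\alpha(j)=O(\bar\alpha(j))$.

{\rm(ii)} No general scheme is LD-efficient for all $\{0,1\}$-valued observations satisfying {\rm(H1)} and $\alpha(j)\to0$.
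\end{theorem}

Blocks of logarithmic length have a bias of order $1/\log n$. Our last result shows that this loss belongs to the problem and not to the method. Let $\mathcal C_A$ be the set of laws of stationary $\{0,1\}$-valued sequences such that $\alpha(j)\le Ae^{-j/A}$ for all $j$ and
\begin{equation}\label{qb}
A^{-1}\P(E)\P(F)\le\P(E\cap F)\le A\,\P(E)\P(F)
\end{equation}
for all $m$, $E\in\sigma(X_i,i\le m)$ and $F\in\sigma(X_i,i>m)$. On this class the free energy $\Lambda=\lim\frac1n\log\E e^{X_1+\dots+X_n}$ exists. Let $\Lambda_n^*=\frac1n\log\E^*e^{X_1^*+\dots+X_n^*}$ be its bootstrap version with $L_n=\lceil\frac13\log n\rceil$.

\begin{theorem}\label{th4}
For $A\ge800$ there are $c,C>0$ such that, for large $n$,
$$
\frac c{\log n}\le\inf_{\hat\Lambda_n}\sup_{\mathcal C_A}\E|\hat\Lambda_n-\Lambda|\le\sup_{\mathcal C_A}\E|\Lambda_n^*-\Lambda|\le\frac C{\log n},
$$
the infimum being taken over all functions $\hat\Lambda_n$ of $X_1,\dots,X_n$.
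\end{theorem}

All these results concern the logarithmic size of tail probabilities or of exponential moments. They make no claim about the coverage of confidence intervals.

Section \ref{examples} treats three schemes, one of which is new. The main results are then proved in the order in which they were stated, and Section \ref{costs} contains the computations for the examples. Estimates for mixing sequences are collected in the Appendix.

\section{Examples of applications}\label{examples}

In this section $k_n\to\infty$ and $k_n\le n$. The observations satisfy (H1--H2) when $\gamma=1$, and the hypotheses of Theorem \ref{th2} when $\gamma<1$. We write $I_\gamma$ for the true rate function at speed $n^\gamma$, which is $I$ or $J$, and $K_\gamma$ for that of the bootstrap.

\subsection{The circular block bootstrap}

Take $L_n=k_n$. When $k_n$ divides $n$ this is the $k$-blocks bootstrap of \cite{TW}, with growing $k$.

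\begin{corollary}\label{circ}
If $k_n/h\to c\in[0,\infty]$, then $K_\gamma=I_\gamma$ on $\{I_\gamma\le1/c\}$ and $K_\gamma=\infty$ elsewhere.
\end{corollary}

Thus $k_n=o(\log n)$ recovers the Donsker--Varadhan rate function, whereas $k_n\gg\log n$ gives $K_1(\nu)=\infty$ for all $\nu\ne\mu$, even for iid data. The choice $k_n\sim n^{1/3}$ is correct for $\gamma\le2/3$ and degenerate for $\gamma>2/3$.

Unconditional efficiency, in the sense of \cite{TW}, fails as soon as $k_n=o(n)$ and $0<I(\nu)<\infty$ for some $\nu$. Indeed, let $O$ be a neighbourhood of $\nu$ defined by finitely many test functions. The first $\lfloor\delta n\rfloor$ observations have empirical measure close to $\nu$ with probability at least $e^{-\delta n(I(\nu)+1)}$. All blocks start among them with probability $e^{-O(n/k_n)}$. Given these events, $\mathcal L^n\in O$ with probability tending to one, by Chebyshev's inequality. Since $\delta$ is arbitrary, $\P(\mathcal L^n\in O)=e^{-o(n)}$.

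\subsection{The stationary bootstrap}

Here $L_n$ is geometric with mean $k_n$.

\begin{corollary}\label{stat}
If $\log k_n/\log n\to\beta$, then
$$
K_\gamma=\Big(1+\frac{(\beta+\gamma-1)_+}{\gamma}\Big)I_\gamma .
$$
In particular $K_1=(1+\beta)I$.
\end{corollary}

The factor depends neither on the observations nor on the event. With $k_n\sim n^{1/3}$, the stationary bootstrap raises exponentially small probabilities to the power $4/3$.

\subsection{A multiscale block bootstrap}

The lengths recommended at the central limit scale are far too large for Corollary \ref{circ}. Random lengths remove this conflict. Let $L_n=k_n$ with probability $1-1/\log n$, and otherwise let $L_n$ be uniform on the powers of two not exceeding $k_n$.

\begin{corollary}\label{multi}
For this scheme $K_\gamma=I_\gamma$ for every $\gamma\in(0,1]$.
\end{corollary}

One may therefore keep any preferred length for all but a vanishing fraction of the blocks, and obtain the correct rate function at all these speeds with no further tuning.

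\section{Proof of Theorem \ref{th1}}

Given a bounded function $f$, we set
$$
S_{i,\ell}=\sum_{j=i}^{i+\ell-1}f(X_j),\qquad
\tilde S_{i,\ell}=\sum_{j=i}^{i+\ell-1}f(\tilde X_j),\qquad
S_m^*=\sum_{j=1}^mf(X_j^*),
$$
$$
Z_\ell(t)=\frac1n\sum_{i=1}^ne^{t\tilde S_{i,\ell}},\qquad z_\ell(t)=\E e^{tS_{1,\ell}}.
$$
The \emph{window} $(i,\ell)$ is the stretch of length $\ell$ starting at $i$. It \emph{wraps} if $i+\ell-1>n$. Fewer than $\ell$ of the $n$ windows of length $\ell$ do so. The letter $C$ denotes constants independent of $n$.

\subsection{Two deterministic lemmas}

Here the observations are fixed and $\gamma\in(0,1]$ is arbitrary, so that both lemmas also serve for Theorem \ref{th2}. The first adapts the usual upper bound for the random energy model.

\begin{lemma}\label{freeze}
Let $t,\lambda\in\R$, $s\in(0,1]$ and $b\ge1$. Suppose that, for every $\ell\le n$, the three numbers
$$
\frac1n\sum_{i=1}^ne^{stS_{i,\ell}},\qquad e^{stS_{1,\ell}},\qquad\frac1a\max_{i\le n}e^{stS_{i,\ell}}
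$$
are at most $be^{\lambda\ell/\tau}$. Then for $u\in(0,\infty]$ and $h/u\le\ell\le n$, with $0\cdot\infty=0$,
$$
\log Z_\ell(t)\le\frac\ell\tau\Big(\frac\lambda s+\Big(\frac1s-1\Big)u\Big)+\frac1s\log\big(b^2(1+\ell/\tau)\big).
$$
\end{lemma}

\begin{proof}
For a window that wraps, $\tilde S_{i,\ell}=S_{i,j}+S_{1,\ell-j}$ with $j=n-i+1$. Hence $M=\max_ie^{st\tilde S_{i,\ell}}\le ab^2e^{\lambda\ell/\tau}$ and
$$
Z_\ell(st)\le be^{\lambda\ell/\tau}+\ell M/n\le b^2(1+\ell/\tau)e^{\lambda\ell/\tau}.
$$
Now use $Z_\ell(t)\le Z_\ell(st)M^{1/s-1}$ and $\log a\le u\ell/\tau$.
\end{proof}

\begin{lemma}\label{renewal}
Assume {\rm(H3)} and {\rm(H4$_\gamma$)}. Let $\Gamma:[0,\infty]\to\R$ be continuous and non-decreasing, and let $t=t_n$ be such that
\begin{itemize}
\item[\rm(a)] for each fixed $\ell$, $\tau\log Z_\ell(t)$ is bounded as $n\to\infty$;
\item[\rm(b)] for all $u\in(0,\infty]$ and $\delta>0$ there is $\ell_0$ such that, for large $n$,
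$$
\log Z_\ell(t)\le(\Gamma(u)+\delta)\ell/\tau\quad\text{whenever}\quad\max(\ell_0,h/u)\le\ell\le n .
$$
\end{itemize}
Then, with $\Gamma_g=\sup_{0\le u<\infty}\{\Gamma(u)-g(u)\}$,
$$
\limsup_{n\to\infty}\max_{m\le n}\Big\{\frac1a\log\E^*e^{tS_m^*}-\frac mn\Gamma_g\Big\}\le0 .
$$
\end{lemma}

By continuity of $\Gamma$, it suffices to check (b) for rational $u$ and for $u=\infty$.

\begin{proof}
Fix $\delta>0$. Choose $0=u_0<u_1<\dots<u_p<u_{p+1}=\infty$ such that $u_1,\dots,u_p$ are continuity points of $g$ and $\Gamma(u_{j+1})\le\Gamma(u_j)+\delta$. For $0\le j\le p$ put
$$
A_j=\{\ell:h/u_{j+1}<\ell\le h/u_j\},\qquad c_j=(\Gamma(u_j)-\Gamma_g-\delta)_+,
$$
and let $y_\ell=e^{(c_j-\delta)\ell/\tau}$ for $\ell\in A_j$. We have $c_0=0$, and for each $j$ either $c_j=0$ or $c_j<g(u_j)$. So \eqref{kappa} gives, for large $n$,
\begin{equation}\label{cj}
\sum_{\ell\le h/u_j}q_n(\ell)e^{c_j\ell/\tau}\le1 .
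\end{equation}

We claim that $\sum_\ell q_n(\ell)y_\ell\le1$ for large $n$. Let $r=1-q_n(A_p)$. For $j<p$, the lengths in $A_p$ contribute at least $1-r$ to \eqref{cj}, so those in $A_j$ contribute at most $r$. They satisfy $\ell/\tau>\log a/u_p$, whence
$$
\sum_{\ell\in A_j}q_n(\ell)y_\ell\le ra^{-\delta/u_p}\qquad(j<p).
$$
The function $c\mapsto\sum_{\ell\in A_p}q_n(\ell)e^{c\ell/\tau}$ is convex and non-decreasing. It equals $1-r$ at $0$ and is at most $1$ at $c_p$. Therefore
$$
\sum_{\ell\in A_p}q_n(\ell)y_\ell\le1-r\delta/\max(c_p,\delta).
$$
Adding these bounds proves the claim, however small $r$ may be.

Let $\lambda=\Gamma_g+5\delta$. Apply (b) at $u_{j+1}$ to the lengths in $A_j$. This yields $\ell_0$ such that, for large $n$,
$$
Z_\ell(t)e^{-\lambda\ell/\tau}\le e^{-\delta/\tau}y_\ell\qquad(\ell_0\le\ell\le n).
$$
By (a), the same inequality holds for $\ell<\ell_0$ with an additional term $C/\tau$. Since $\tau\ge1$ and $\P(L_n<\ell_0)\to0$, we get for large $n$
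\begin{equation}\label{sub}
\sum_{\ell\le n}q_n(\ell)Z_\ell(t)e^{-\lambda\ell/\tau}\le e^{-\delta/\tau}+\frac C\tau\P(L_n<\ell_0)\le1 .
\end{equation}
Moreover $y_\ell\le a^{c_p/u_1}$, so $Z_\ell(t)e^{-\lambda\ell/\tau}\le n^C$ for all $\ell\le n$.

Let $v_0=1$ and $v_m=\E^*[e^{tS_m^*};\text{ a block ends at }m]$. Then $v_m=\sum_{\ell\le m}q_n(\ell)Z_\ell(t)v_{m-\ell}$, and \eqref{sub} gives $v_m\le e^{\lambda m/\tau}$ by induction. Splitting at the beginning of the block containing $m$,
$$
\E^*e^{tS_m^*}=\sum_{\ell=1}^mv_{m-\ell}\,\P(L_n\ge\ell)Z_\ell(t)\le n^{C+1}e^{\lambda m/\tau}.
$$
As $a\tau=n$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of the upper bound}\label{upper}

This part does not use (H2). Write $G=I+g\circ I$, with $G=\infty$ where $I=\infty$, and $G^\star(f)=\sup_\nu\{\nu f-G(\nu)\}$. We rely on the maximal ergodic inequality: for every stationary integrable sequence $(Y_i)$ and $x>0$,
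\begin{equation}\label{max}
\P\Big(\sup_{N\ge1}\frac1N\sum_{i=1}^N|Y_i|>x\Big)\le\frac{\E|Y_1|}x .
\end{equation}

Let $f$ be bounded and continuous. Put
$$
\Gamma(u)=\sup\{\nu f-I(\nu):I(\nu)\le u\},\qquad\Lambda_f(s)=\sup_\nu\{s\,\nu f-I(\nu)\}.
$$
Since $I$ is convex and good, $\Gamma$ is finite, concave, non-decreasing and continuous on $[0,\infty]$. Since $g$ is non-decreasing, $\Gamma_g=G^\star(f)$. For each $u\in(0,\infty]$ there is $s\in(0,1]$ such that
\begin{equation}\label{dual}
\Lambda_f(s)/s+(1/s-1)u\le\Gamma(u).
\end{equation}
For $u=\infty$ take $s=1$. Otherwise let $1/s-1\ge0$ be a supergradient of $\Gamma$ at $u$. Whenever $I(\nu)<\infty$,
$$
\nu f-I(\nu)\le\Gamma(I(\nu))\le\Gamma(u)+(1/s-1)(I(\nu)-u),
$$
which gives \eqref{dual}.

By Varadhan's lemma, $\frac1\ell\log z_\ell(s)\to\Lambda_f(s)$. Let $\eta>0$. By \eqref{max} and the Borel--Cantelli lemma, there is almost surely a finite $b\ge1$ such that
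$$
\frac1N\sum_{i=1}^Ne^{sS_{i,\ell}}\le be^{(\Lambda_f(s)+\eta)\ell}\quad\text{for all }N,\ell\ge1 .
$$
Taking $N=1$ and $N=n$ gives the hypothesis of Lemma \ref{freeze} with $\gamma=t=1$. That lemma and \eqref{dual} yield condition (b) of Lemma \ref{renewal}, and (a) is obvious. So, almost surely, for all $m=m_n\le n$ with $\liminf m/n>0$,
\begin{equation}\label{lap}
\limsup_{n\to\infty}\frac1m\log\E^*e^{S_m^*}\le G^\star(f).
\end{equation}

Let $\mathcal L^{n,m}$ be the empirical measure of $X_1^*,\dots,X_m^*$. By the Fenchel--Moreau theorem, $K(\nu)=\sup_f\{\nu f-G^\star(f)\}$. As $M_1(\Sigma)$ has a countable base, a countable family of functions $f$ gives the same supremum for all $\nu$. Almost surely \eqref{lap} holds for this whole family. Chebyshev's inequality and a finite covering, as in \cite[Theorem 4.5.3]{DZ}, give the upper bound for $\mathcal L^{n,m}$ on compact sets, with speed $m$ and rate $K$.

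It remains to prove exponential tightness. Let $d\le1$ be a complete metric on $\Sigma$, and equip $M_1(\Sigma)$ with the associated Wasserstein-1 distance, which is complete. For each integer $b\ge1$ choose a non-empty compact $\Sigma_b\subset\Sigma$ such that $\nu(\Sigma_b^c)\le1/b$ whenever $I(\nu)\le b$. The function $f=b\,d(\cdot,\Sigma_b)$ has $G^\star(f)\le1$. By \eqref{lap}, the $\P^*$-probability that $\mathcal L^{n,m}$ is farther than $\eta$ from the compact set $M_1(\Sigma_b)$ is eventually at most $e^{-m(b\eta-2)}$. In a complete separable metric space, such bounds for all $b$ and $\eta$ imply exponential tightness \cite[Chapter 3]{FK}.

The upper bound therefore holds for closed sets, and $m=n$ is the case required. Since $K\ge I$, the function $K$ is good. If $I$ vanishes only at $\mu$, we also obtain
\begin{equation}\label{lln}
\mathcal L^{n,m}\to\mu\quad\text{in $\P^*$-probability whenever }\liminf m/n>0 .
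\end{equation}

\subsection{Proof of the lower bound}\label{lower}

We need a counting form of the Erd\H os--R\'enyi law.

\begin{lemma}\label{count}
Let $B\subset M_1(\Sigma)$ be open and $\inf_BI<u<\infty$. There is $\ell_0$ such that, almost surely, for large $n$ and all $\ell_0\le\ell\le\log n/u$, at least $ne^{-u\ell}$ non-wrapping windows of length $\ell$ have their empirical measure in $B$.
\end{lemma}

\begin{proof}
By (H1) there are $\delta\in(0,1)$ and $\ell_0$ such that $\pi_\ell=\P(\mathcal O^\ell\in B)\ge e^{-(1-\delta)u\ell}\ge8e^{-u\ell}$ for $\ell\ge\ell_0$. Let $N$ be a power of two and $\ell_0\le\ell\le\log(4N)/u$, so that $N\pi_\ell\ge N^\delta/4$. Let $V$ count the $i\le N$ for which $(X_i,\dots,X_{i+\ell-1})$ has its empirical measure in $B$. Bound the covariances by $\pi_\ell$ up to lag $\ell+N^{\delta/2}$, and by the mixing coefficient beyond. By (H2), $\operatorname{Var}V\le CN^{1+\delta/2}\pi_\ell$, and so $\P(V<N\pi_\ell/2)\le CN^{-\delta/2}$. These bounds are summable over the pairs $(N,\ell)$. Apply the Borel--Cantelli lemma and choose $N$ with $2N\le n<4N$.
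\end{proof}

We also need to select a single length. Suppose that $\kappa_n(x_n)$ is bounded. Since $\sum_\ell1/(2\ell^2)<1$, equation \eqref{kappa} provides $\ell_n\le x_n$ with $q_n(\ell_n)\ge e^{-\kappa_n(x_n)\ell_n}/(2\ell_n^2)$. Together with (H3), this implies
\begin{equation}\label{select}
\ell_n\to\infty,\qquad-\frac1{\ell_n}\log q_n(\ell_n)\le\kappa_n(x_n)+o(1).
\end{equation}

It suffices to prove the lower bound for each $O$ in a countable base with $\inf_OK<\infty$. Since $O$ is open, $\inf_OK$ is the infimum of $\sum w_jG(\nu_j)$ over finite convex combinations $\sum w_j\nu_j\in O$. Given $\delta>0$, we can therefore find positive weights $w_0,\dots,w_p$ with sum one, measures $\nu_0=\mu,\nu_1,\dots,\nu_p$ and continuity points $u_1,\dots,u_p$ of $g$ such that
\begin{equation}\label{decomp}
\sum_{j=0}^pw_j\nu_j\in O,\qquad I(\nu_j)<u_j,\qquad\sum_{j=1}^pw_j(u_j+g(u_j))\le\inf_OK+\delta .
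\end{equation}
To see this, start from a nearly optimal combination. Move each $\nu_j\ne\mu$ slightly towards $\mu$, which strictly decreases $I(\nu_j)$ by convexity. Choose $u_j$ between the new and the old value. Finally transfer a little weight to $\mu$.

Let $B_j$ be a small open ball around $\nu_j$; such balls are convex. For $j\ge1$, let $\ell_j$ be given by \eqref{select} with $x_n=\log n/u_j$. Consider the event that the first $\lfloor w_1n/\ell_1\rfloor$ blocks have length $\ell_1$ and empirical measure in $B_1$, the next $\lfloor w_2n/\ell_2\rfloor$ have length $\ell_2$ and empirical measure in $B_2$, and so on up to $p$. By Lemma \ref{count}, its $\P^*$-probability is at least
$$
\prod_{j=1}^p\big(q_n(\ell_j)e^{-u_j\ell_j}\big)^{w_jn/\ell_j}\ge\exp\Big(-n\sum_{j=1}^pw_j(u_j+g(u_j))-o(n)\Big).
$$
The remaining $w_0n+O(\log n)$ terms come from independent blocks. By \eqref{lln}, their empirical measure lies in $B_0$ with probability tending to one. If the balls are small enough, $\mathcal L^n\in O$ on the intersection of these two events for large $n$. Letting $\delta\to0$ along a sequence completes the proof. \qed

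\section{Proof of Corollary \ref{cns}}

Suppose that the condition holds. For every $u>0$ and large $n$,
$$
\kappa_n(\log n/u)\le\kappa_n(\ell_n)\le-\ell_n^{-1}\log q_n(\ell_n)\to0 .
$$
So $g=0$ and $K=I$.

Conversely, suppose that the scheme is always LD-efficient. If (H3) fails, there is $\ell$ such that $q_n(\ell)$ stays away from zero along a subsequence. Consider the stationary chain on $\{0,\dots,\ell\}$ which moves from $0$ to $0$ or $1$ with equal probabilities, and otherwise follows $1\to2\to\dots\to\ell\to0$. It is irreducible and aperiodic. It visits $0$ at least once every $\ell+1$ steps, so $I=\infty$ on the closed set $F=\{\nu:\nu(\{0\})=0\}$. However, a positive fraction of the windows of length $\ell$ read $(1,\dots,\ell)$. Thus $\P^*(\mathcal L^n\in F)\ge e^{-Cn}$ along the subsequence, a contradiction. This proves (H3).

Now take iid uniform observations on $[0,1]$ and a subsequence along which (H4$_1$) holds. Theorem \ref{th1} and uniqueness of rate functions give $\conv G=I$. Hence, with $f(x)=tx$,
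$$
\sup_\nu\{\nu f-G(\nu)\}=\sup_\nu\{\nu f-I(\nu)\}.
$$
The left supremum is attained, because $G$ is lower semi-continuous and $G\ge I$. The right one is attained only at $\nu_t(dx)\propto e^{tx}dx$. It follows that $g(I(\nu_t))=0$. As $I(\nu_t)\to\infty$ when $t\to\infty$, we get $g=0$.

By Helly's theorem, $\kappa_n(\eta\log n)\to0$ for every $\eta>0$. Consequently $\kappa_n(x_n)\to0$ for some $x_n=o(\log n)$, and \eqref{select} provides $\ell_n$. \qed

\section{Proof of Theorem \ref{th2}}

We may assume that $\mu f=0$ and $\sigma=1$. Put $\eps=\tau^{-1/2}$. By Lemma \ref{mix}(ii) in the Appendix, almost surely, for large $n$,
\begin{equation}\label{env}
|S_{i,\ell}|\le\omega_\ell=C_0\big(\sqrt{\ell\log n}+\log^3n\big),\qquad|\tilde S_{i,\ell}|\le2\omega_\ell\qquad(i\le4n,\ \ell\le n).
\end{equation}
In particular $\sqrt\tau\,\mathcal O^nf\to0$, and it is enough to consider $T_n=\sqrt\tau\,\mathcal L^nf=\eps S_n^*/a$.

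\subsection{Exponential moments of the windows}

\begin{lemma}\label{windows}
Fix $\theta\ne0$, and let $t=\theta\eps$ and $\Gamma(u)=\sup\{\theta x-x^2/2:x^2/2\le u\}$. Almost surely, conditions {\rm(a)} and {\rm(b)} of Lemma \ref{renewal} hold, and so does
\begin{itemize}
\item[\rm(c)] for all $u>\theta^2/2$ and $\delta>0$ there is $\ell_0$ such that, for large $n$,
$$
\log Z_\ell(t)\ge(\theta^2/2-\delta)\ell/\tau\quad\text{whenever}\quad\ell_0\le\ell\le h/u .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{mix}(iii) will be used for all relevant $\ell$ and all large $n$ simultaneously, which the Borel--Cantelli lemma allows.

\emph{Short windows.} Choose $\rho>0$ so small that $2|t|\omega_\ell\le\frac18\log a$ and $z_\ell(2t)\le n$ for $\ell\le\rho h$ and large $n$. The second requirement can be met by Lemma \ref{mix}(i). For such $\ell$ let
$$
Y_i=(e^{tS_{i,\ell}}-1)\mathbf 1\{|S_{i,\ell}|\le\omega_\ell\}.
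$$
Then $|Y_i|\le|t|\omega_\ell a^{1/16}\le a^{1/8}\sqrt{\ell/\tau}$. By the Cauchy--Schwarz inequality and Lemma \ref{mix}(ii), $|\E Y_1-z_\ell(t)+1|\le n^{-4}$. By Lemma \ref{mix}(iii) with $\pi=1$,
$$
\Big|\frac1n\sum_{i=1}^nY_i-\E Y_1\Big|\le2\,\frac\ell\tau\,a^{-3/8}\log^4n .
$$
By \eqref{env}, the truncation is inactive, and the windows that wrap change the average by at most $\ell a^{1/8}/n=a^{-7/8}\ell/\tau$. Thus $|Z_\ell(t)-z_\ell(t)|\le a^{-1/4}\ell/\tau$, which tends to zero. Since $z_\ell(t)\ge1$,
\begin{equation}\label{short}
\max_{\ell\le\rho h}\frac\tau\ell\,|\log Z_\ell(t)-\log z_\ell(t)|\to0 .
\end{equation}
For fixed $\ell$ we have $\log z_\ell(t)=O(t^2)$, which proves (a). With Lemma \ref{mix}(i), \eqref{short} also proves (c), and (b) for $u=\infty$, in the range $\ell\le\rho h$.

\emph{Lower bound for $\rho h\le\ell\le h/u$.} It suffices to treat rational $u$. Let $Y_i=\mathbf 1\{tS_{i,\ell}\ge\theta^2\ell/\tau\}$ and $\pi=\E Y_1$. The moderate deviation principle quoted in the Appendix, at speed $\ell/\tau\asymp\log n$, gives
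$$
\pi=\exp\big(-(\theta^2/2+o(1))\ell/\tau\big)\ge a^{-\theta^2/(2u)-o(1)}
$$
uniformly in this range. Since $\theta^2/2<u$ and $\ell/n=O(\log a/a)$, the ratio $n\pi/\ell$ is at least a positive power of $n$. By Lemma \ref{mix}(iii), at least $n\pi/2$ non-wrapping windows have $Y_i=1$. So $Z_\ell(t)\ge\frac\pi2e^{\theta^2\ell/\tau}$, and (c) is proved.

\emph{Upper bound for long windows.} We show that for every $\delta>0$, almost surely, for large $n$,
\begin{equation}\label{annealed}
\frac1N\sum_{i=1}^Ne^{tS_{i,\ell}}\le n^\delta e^{(\theta^2/2+\delta)\ell/\tau}\qquad(N\le2n,\ \ell\le n).
\end{equation}
Let $\eta\in(0,1)$, $t_r=(1+\eta)^{-r}$ and $D_r=\lceil\eta t_r^{-2}\log(1/t_r)\rceil$ for $r\ge1$. By \eqref{max}, the inequality
$$
\sup_N\frac1N\sum_{i=1}^Ne^{\theta t_rS_{i,\ell}}\le e^{\eta t_r^2\ell}z_\ell(\theta t_r)
$$
fails for some multiple $\ell$ of $D_r$ with probability at most $\sum_{j\ge1}t_r^{\eta^2j}$. This is summable in $r$. Given a large $n$, choose $r$ with $t_{r+1}<\eps\le t_r$. Use Jensen's inequality with exponent $\eps/t_r$, and then Lemma \ref{mix}(i). For multiples $\ell\le n$ of $D_r$, the left side of \eqref{annealed} is at most
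$$
\exp\big((1+\eta)(\theta^2/2+2\eta)\ell/\tau\big).
$$
By \eqref{env}, rounding a general $\ell$ down to such a multiple costs a factor at most $\exp(|t|\omega_{D_r})\le n^{C\sqrt\eta}$, with $C$ independent of $\eta$. Taking $\eta$ small proves \eqref{annealed}.

Next let $D=\lceil\tau/\log^2n\rceil$. For $i\le n$ and $0\le j<D$,
$$
|t|\,|S_{i+j,\ell}-S_{i,\ell}|=|t|\,|S_{i+\ell,j}-S_{i,j}|\le2|t|\omega_D\to0 .
$$
Therefore
$$
\frac1a\max_{i\le n}e^{tS_{i,\ell}}\le\frac2{aD}\sum_{i=1}^{2n}e^{tS_{i,\ell}}\le4(\log n)^2n^\delta e^{(\theta^2/2+\delta)\ell/\tau}.
$$
Given a rational $u>0$, let $s=\min(1,\sqrt{2u}/|\theta|)$, so that $s\theta^2/2+(1/s-1)u=\Gamma(u)$. Apply \eqref{annealed} and the last display with $s\theta$ in place of $\theta$. The hypothesis of Lemma \ref{freeze} then holds with $b=n^{2\delta}$ and $\lambda=s^2\theta^2/2+\delta$. For $\ell\ge h/u$ we have $\ell/\tau\ge\gamma\log n/u$, so that lemma gives $\log Z_\ell(t)\le(\Gamma(u)+C\delta)\ell/\tau$, with $C$ independent of $\delta$. This is (b) for finite $u$. For $u=\infty$, combine the case $u=1/\rho$ with the bound for short windows.
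\end{proof}

\subsection{Proof of the LD bounds}

We work on the event where Lemma \ref{windows} holds for all rational $\theta\ne0$. Let $G=J+g\circ J$ and $G^\star(\theta)=\sup_x\{\theta x-G(x)\}\in[0,\theta^2/2]$. Lemma \ref{renewal} gives
$$
\limsup_{n\to\infty}\frac1a\log\E^*e^{a\theta T_n}\le G^\star(\theta)
$$
for rational $\theta$. The function $G^\star$ is finite and convex, hence continuous, and its Legendre transform is $\conv G$. The upper bound follows from Chebyshev's inequality, as in the G\"artner--Ellis theorem. Lemma \ref{renewal} with $\theta=\pm\eta$ also gives, for every rational $\eta>0$,
\begin{equation}\label{lln2}
\max_{m\le n}\P^*(\eps|S_m^*|>\eta a)\to0 .
\end{equation}

For the lower bound we tilt the length and the position of a block together. Let $\theta\ne0$ be rational, and let $u>\theta^2/2$ be a continuity point of $g$ with $g(u)<\infty$. With $\kappa=\kappa_n(h/u)$, define the probability measure
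$$
Q(\ell,i)=q_n(\ell)e^{\kappa\ell}\,\mathbf 1\{\ell\le h/u\}\,\frac{e^{\theta\eps\tilde S_{i,\ell}}}{nZ_\ell(\theta\eps)},
$$
and let $\bar\ell$ be the mean length under $Q$. The functions $\psi_\ell(y)=\frac\tau\ell\log Z_\ell(y\eps)$ are convex. Let $\delta>0$ be small and rational. By (b) with $u=\infty$ and by (c), for large $n$ and $\ell_0\le\ell\le h/u$ we have $|\psi_\ell(y)-y^2/2|\le\delta^2$ at the three points $y=\theta,\theta\pm\delta$. Hence $|\psi_\ell'(\theta)-\theta|\le3\delta$. For $\ell<\ell_0$, both $\psi_\ell(\theta)$ and $\psi_\ell'(\theta)$ are bounded, by (a) and convexity. These lengths have $Q$-mass at most $e^{\kappa\ell_0}\P(L_n<\ell_0)\to0$. Consequently
\begin{equation}\label{mean}
\E_Q[\eps\tilde S_{i,\ell}]=\E_Q\Big[\frac\ell\tau\psi_\ell'(\theta)\Big]=\frac{\bar\ell}\tau(\theta+o(1)),
\end{equation}
and the relative entropy of $Q$ with respect to the original law of a block is
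\begin{equation}\label{ent}
\kappa\bar\ell+\E_Q\Big[\frac\ell\tau\big(\theta\psi_\ell'(\theta)-\psi_\ell(\theta)\big)\Big]=\frac{\bar\ell}\tau\Big(g(u)+\frac{\theta^2}2+o(1)\Big).
\end{equation}
For $w\in(0,1)$, draw $\lfloor wn/\bar\ell\rfloor$ independent blocks from $Q$. Their total length has mean $wn+o(n)$ and variance at most $nh/u=o(n^2)$. By \eqref{mean} and \eqref{env}, the sum of their values $\eps\tilde S_{i,\ell}$ has mean $a(w\theta+o(1))$ and variance $O(a\log^6n)=o(a^2)$.

Let $O$ be open with $\inf_O\conv G<\infty$, and let $\delta>0$. Exactly as for \eqref{decomp}, there are positive weights $w_0,\dots,w_p$ with sum one, non-zero rationals $\theta_j$ and continuity points $u_j>\theta_j^2/2$ such that
$$
\sum_{j=1}^pw_j\theta_j\in O,\qquad\sum_{j=1}^pw_j(u_j+g(u_j))\le\inf_O\conv G+\delta .
$$
Let $\mathbb Q$ be the law obtained by drawing, for $j=1,\dots,p$ in turn, a group of tilted blocks with parameters $(\theta_j,u_j,w_j)$, and then continuing with ordinary blocks. Since $w_0>0$, the tilted blocks have total length less than $n$ with probability tending to one. The variance bounds and \eqref{lln2} show that $\mathbb Q(T_n\in O)\to1$. By \eqref{ent}, the relative entropy $H$ of $\mathbb Q$ with respect to $\P^*$ is at most $a(\inf_O\conv G+\delta+o(1))$. The entropy inequality
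$$
\log\P^*(T_n\in O)\ge-\frac{H+\log2}{\mathbb Q(T_n\in O)}
$$
gives the lower bound. \qed

\section{Proof of Theorem \ref{th3}}

\subsection{A prescribed mixing rate}

Choose increasing integers $m_k$ with $(k+\sum_{j\le m_k}\bar\alpha(j))/m_k\le e^{-4k^2}$. For large $n$, let $k_n$ be the largest $k$ such that $m_ke^{k^2}\le n$. Then $k_n\to\infty$ and $k_n\le\sqrt{\log n}$, so (H3) and (H4$_1$) hold with $g=0$. Section \ref{upper} gives the upper bound with rate function $I$.

For the lower bound, let $B$ be an open ball and $u>\inf_BI$. Let $Y_i$ be the centred indicator of the event that $(X_i,\dots,X_{i+k-1})$ has its empirical measure in $B$, and let $\bar Y_i=(Y_i+\dots+Y_{i+m_k-1})/m_k$. Summing covariances gives $\E|\bar Y_1|\le Ce^{-2k^2}$. By \eqref{max} and the Borel--Cantelli lemma, almost surely, for large $k$,
$$
\sup_N\frac1N\sum_{i=1}^N|\bar Y_i|\le e^{-k^2}.
$$
For $k=k_n$, the averages of $Y_i$ and of $\bar Y_i$ over $i\le n$ differ by at most $2m_k/n\le2e^{-k^2}$, and the fraction of windows that wrap is at most $e^{-k^2}$. So a block has its empirical measure in $B$ with $\P^*$-probability at least
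$$
\P(\mathcal O^k\in B)-4e^{-k^2}\ge e^{-uk}.
$$
With probability at least $e^{-un}$, all complete blocks do. The distance from $\mathcal L^n$ to the convex set $B$ is then at most $k/n$. Letting $B$ and $u$ range over countable families gives the lower bound.

\subsection{No universal scheme}

We use a diagonal construction, as is customary for impossibility results on ergodic processes, see for instance \cite{OW}. The point here is that the limiting process must still satisfy an LDP. Identify $M_1(\{0,1\})$ with $[0,1]$, and suppose that $(R_n)$ is LD-efficient for all the observations in question.

Given integers with $m_1=1$ and $m_{j+1}\ge2m_j$, consider the stationary Markov chain on $\{(j,r):j\ge1,\ 1\le r\le m_j\}$ defined as follows. It moves from $(j,r)$ to $(j,r+1)$ if $r<m_j$, and from $(j,m_j)$ to $(j',1)$ with probability proportional to $2^{-j'}/m_{j'}$. Its invariant law gives mass $2^{-j}/m_j$ to $(j,r)$. Given the chain, let the $X_i$ be independent Bernoulli variables, with parameter $r/(m_j+1)$ in state $(j,r)$. Call their law $\P$. Let $\P_p$ be the law obtained when only $j\le p$ is allowed. Each of these processes is a function of a stationary irreducible aperiodic countable chain, so $\alpha(j)\to0$.

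Under $\P_p$ the chain is finite and (H1) holds. The conditional mean of $X_1+\dots+X_n$ is always within $m_p$ of $n/2$. By Hoeffding's inequality, the rate function is at least $1/8$ on $[3/4,1]$. So, once $m_1,\dots,m_p$ are chosen, there is $n_p\ge p$ such that the event
$$
E_p=\big\{R_{n_p}(X_1,\dots,X_{n_p};[3/4,1])\le e^{-n_p/9}\big\}
$$
has $\P_p$-probability at least $1-2^{-p}$. Set $m_{p+1}=\max(2m_p,n_p)$.

The two chains can be coupled to agree until a state with $j>p$ is drawn. This happens initially with probability $2^{-p}$, and at each later step with probability at most $2^{1-p}/m_{p+1}$. Thus $\P(E_p^c)\le4\cdot2^{-p}$, and $\P$-almost surely $E_p$ holds for all large $p$.

On the other hand, (H1) holds under $\P$ with $I=0$ on $[0,1]$. Indeed, let $x\in(0,1)$, let $\eta>0$ be small, and let $j$ be the least index with $m_j\ge n^2$. Then $2^{-j}\ge1/(4n^2)$. For large $n$, with probability at least $\eta/(4n^2)$ the chain starts at some $(j,r)$ with $|r/m_j-x|\le\eta$. Given this, $|\mathcal O^n-x|\le2\eta$ with probability tending to one. Efficiency under $\P$ would therefore force $R_n(X_1,\dots,X_n;[3/4,1])=e^{-o(n)}$ almost surely, a contradiction. \qed

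\section{Proof of Theorem \ref{th4}}

\subsection{The upper bound}

Take $f(x)=x$, $z_k=z_k(1)$ and $Z_k=Z_k(1)$. By \eqref{qb}, $Az_k$ is submultiplicative and $z_k/A$ is supermultiplicative. So $\Lambda$ exists and $|\log z_k-k\Lambda|\le\log A$. Let $k=\lceil\frac13\log n\rceil$. Independence of the blocks gives $\Lambda_n^*=\frac1k\log Z_k+O(k/n)$. Since $Z_k,z_k\ge1$, summing covariances and accounting for the windows that wrap gives
$$
\E|\log Z_k-\log z_k|\le\E|Z_k-z_k|\le Ce^k\sqrt{k/n}\to0
$$
uniformly on $\mathcal C_A$. Hence $\E|\Lambda_n^*-\Lambda|\le(\log A+o(1))/k$.

\subsection{The lower bound}

We use Le Cam's two-point method. Let $\P_0$ be the law of fair coin tosses, and let $m=\lceil200\log n\rceil$. Let $\P_1$ be the law of the stationary chain of order $m$, indexed by $\mathbb Z$, defined by
$$
X_i=\mathbf 1\{U_i\le(1+V_i/m)/2\},\qquad V_i=\mathbf 1\{X_{i-1}+\dots+X_{i-m}\ge2m/3\},
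$$
where $U_i$ is uniform on $[0,1]$ and independent of the past. Call the site $i$ \emph{bad} if at least $2m/3$ of $U_{i-1},\dots,U_{i-m}$ are at most $3/5$. By Hoeffding's inequality this has probability at most $e^{-2m/225}$. At a site which is not bad, $V_i=0$ and $X_i=\mathbf 1\{U_i\le1/2\}$. The total variation distance between the two laws of $(X_1,\dots,X_n)$ is therefore at most $ne^{-2m/225}\to0$.

We check that $\P_1\in\mathcal C_{800}$ for large $n$. Changing the past alters only the next $m$ transition probabilities, each by a factor between $1-1/m$ and its inverse. This gives \eqref{qb} with constant $4$. Next, an interval $(s,s+m]$ contains a bad site with probability at most $me^{-2m/225}\le e^{-m/200}$. If it contains none, $(X_i)_{i>s}$ is a fixed function of $(U_i)_{i>s}$. For $j<2m$, use this with $s=0$. For $j\ge2m$, use the first successful value among $s=m,3m,\dots,(2\lfloor j/2m\rfloor-1)m$. These trials are independent and depend only on $(U_i)_{i\ge1}$. In both cases $(X_i)_{i\ge j}$ agrees with a function of $(U_i)_{i\ge1}$ unless every trial fails. Such a function is independent of $(X_i)_{i\le0}$, so
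$$
\alpha(j)\le2\exp\Big(-\frac m{200}\max(1,\lfloor j/2m\rfloor)\Big)\le2e^{-j/800}.
$$

Finally we compare the free energies $\Lambda_0$ and $\Lambda_1$. Given the first $m$ symbols, the likelihood ratio of $\P_1$ to $\P_0$ is $\prod_i(1+V_i(2X_i-1)/m)$. Tilting $\P_0$ by $e^{\sum X_i}$ gives the iid Bernoulli law $\P'$ with parameter $p=e/(1+e)>2/3$. Jensen's inequality under $\P'$ yields
$$
\Lambda_1-\Lambda_0\ge\P'(V_i=1)\big(p\log(1+1/m)+(1-p)\log(1-1/m)\big)\sim\frac{2p-1}m .
$$
Since the total variation distance tends to zero, every estimator has risk at least $(\frac12-o(1))(\Lambda_1-\Lambda_0)\ge c/\log n$ under $\P_0$ or under $\P_1$. \qed

\section{Costs of short blocks}\label{costs}

The three schemes of Section \ref{examples} satisfy (H3). We compute $g$ for each of them. In each case $I_\gamma+g\circ I_\gamma$ is already convex and lower semi-continuous, so it equals $K_\gamma$.

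\subsection{Proof of Corollary \ref{circ}}

We have $\kappa_n(x)=0$ for $x\ge k_n$ and $\kappa_n(x)=\infty$ otherwise. So $g=0$ on $[0,1/c]$ and $g=\infty$ beyond. \qed

\subsection{Proof of Corollary \ref{stat}}

Write $k=k_n\ge2$ and $\kappa=\kappa_n(\ell)$ for an integer $\ell\ge1$. We have $q_n(j)\le1/k$ for all $j$, and $q_n(j)\ge1/(4k)$ for $j\le k$. The first bound and \eqref{kappa} give $\ell\kappa\ge\log_+(k/\ell)$.

If $\ell\le k$, keep in \eqref{kappa} only the lengths in $((1-\eta)\ell,\ell]$, where $\eta\in(0,1)$. This gives $(1-\eta)\ell\kappa\le\log(4k/(\eta\ell))$. If $\ell>k$, the inequality $e^{\kappa j}\ge1+\kappa j$ gives $\kappa\sum_{j\le k}j/(4k)\le\P(L_n>\ell)\le e^{-\ell/k}$, whence $\ell\kappa\le32$. Thus, uniformly in $\ell$,
$$
\ell\kappa_n(\ell)=\log_+(k/\ell)+o(\log n).
$$
For $\ell=\lfloor h/u\rfloor$ we have $\log(k/\ell)=(\beta+\gamma-1+o(1))\log n$ and $\tau/\ell\sim u/(\gamma\log n)$. So $g(u)=u(\beta+\gamma-1)_+/\gamma$. \qed

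\subsection{Proof of Corollary \ref{multi}}

If $x\ge k_n$, then $\kappa_n(x)=0$. If $1\le x<k_n$, the power of two in $(x/2,x]$ has probability at least $(\log n)^{-3}$ for large $n$, so $\kappa_n(x)\le6\log\log n/x$. Hence $\tau\kappa_n(h/u)\le6u\log\log n/(\gamma\log n)$, and $g=0$ for every $\gamma$. \qed

\appendix

\section{Estimates for geometrically mixing sequences}

We use two results of Merlev\`ede, Peligrad and Rio \cite[Theorem 2 and Corollary 5]{MPR}. Let $(\xi_i)$ be stationary and centred, with $|\xi_i|\le M$ and $\alpha(j)\le e^{-cj}$. Put $\Xi_m=\xi_1+\dots+\xi_m$ and $v^2=\operatorname{Var}\xi_1+2\sum_{j>1}|\operatorname{Cov}(\xi_1,\xi_j)|$. There are positive constants depending only on $c$ such that, for $m\ge2$, $x>0$ and $C_1|t|M\log^2m<1$,
\begin{align}
\log\E e^{t\Xi_m}&\le\frac{C_2t^2(mv^2+M^2)}{1-C_1|t|M\log^2m},\label{b1}\\
\P(|\Xi_m|\ge x)&\le2\exp\Big(-\frac{C_3x^2}{mv^2+M^2+xM\log^2m}\Big).\label{b2}
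\end{align}
Suppose moreover that $\operatorname{Var}\Xi_m\sim m$, that $b_m\to\infty$ and that $b_m(\log m\log\log m)^2=o(m)$. Then $\Xi_m/\sqrt{mb_m}$ satisfies an LDP with speed $b_m$ and rate function $x^2/2$.

\begin{lemma}\label{mix}
Under the hypotheses of Theorem \ref{th2} on the observations, with $\mu f=0$ and $\sigma=1$, the following hold.
\begin{itemize}
\item[\rm(i)] For every $b>0$, $\log z_\ell(t)\sim t^2\ell/2$ as $\ell\to\infty$, uniformly in $0<|t|\le\ell^{-b}$.
\item[\rm(ii)] There is $C_0$ such that $\P\big(|S_{1,\ell}|>C_0(\sqrt{\ell\log n}+\log^3n)\big)\le n^{-10}$ for large $n$ and all $\ell\le n$.
\item[\rm(iii)] There is $n_0$, depending only on $c$, with the following property. Let $n\ge n_0$, $\ell\le n/2$ and $Y_i=\phi(X_i,\dots,X_{i+\ell-1})$, where $|\phi|\le M$ and $\E|Y_1|\le M\pi$. With probability at least $1-n^{-5}$,
$$
\Big|\frac1n\sum_{i=1}^nY_i-\E Y_1\Big|\le M\Big(\sqrt{\frac{\pi\ell}n}+\frac\ell n\Big)\log^4n .
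$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to consider sequences along which $t^2\ell$ tends to infinity or stays bounded. In the first case, apply Varadhan's lemma to $S_{1,\ell}/(t\ell)$ at speed $t^2\ell$. Its moment condition is \eqref{b1} at $2t$. In the second case, $S_{1,\ell}/\sqrt\ell$ is asymptotically standard normal by Ibragimov's central limit theorem \cite{Ib}, and its Laplace transform is locally bounded, uniformly in $\ell$, by \eqref{b1}. So the second derivative of its log-Laplace transform tends to $1$ locally uniformly, and Taylor's formula concludes.

(ii) This is immediate from \eqref{b2}.

(iii) Split the indices into residue classes modulo $\ell$. Each class has between $2$ and $2n/\ell$ terms, and forms a stationary sequence with mixing coefficients at most $e^{-cj}$. Its covariance at lag $j$ is at most $M^2\min(2\pi,4e^{-cj})$ in absolute value, so $v^2\le CM^2(\pi\log n+1/n)$. For $x=M(\sqrt{\pi n/\ell}+1)\log^4n$, the right side of \eqref{b2} is at most $2e^{-c'\log^2n}$, with $c'>0$ depending only on $c$. A union bound over the $\ell$ classes finishes the proof.
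\end{proof}

\end{document}
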